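\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\cl}{cl}

\let\leq\leqslant
\let\geq\geqslant
\let\phi\varphi

\title{Minimum sizes of maximal antichains on two levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study the smallest size of an antichain which is maximal within the levels $l$ and $k$ of the Boolean lattice $B_n$, for fixed $l<k$ and $n\to\infty$. For $k=l+1$ we prove that the known lower bound in terms of the hypergraph Tur\'an density is tight up to a factor $l/(l-1)$, and that for $l=3$ it is asymptotically tight if Tur\'an's tetrahedron conjecture holds. The lower bound is also tight up to a factor tending to $1$ when $l$ is fixed and $k$ grows. For $l=2$ and every $k\geq 4$ we show that the minimum is $\left(\frac{k+1}{(k-1)^2}+o(1)\right)\binom n2$. This disproves a conjecture of Kalinowski, Leck and Roberts, and it separates the independent domination number of the graph between these two levels from its domination number.
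\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B_n$ be the lattice of subsets of $[n]=\{1,\dots,n\}$, and let $\binom{[n]}{l}$ be its $l$-th \emph{level}. A family of pairwise incomparable sets is an \emph{antichain}. For $2\leq l<k$, a \emph{maximal $\{l,k\}$-antichain} is an antichain $\mathcal A\subseteq\binom{[n]}{l}\cup\binom{[n]}{k}$ which is not contained in a larger antichain on these two levels, and we write $m(n,l,k)$ for the minimum size of such an antichain. For $k=l+1$ these antichains are maximal in all of $B_n$, and they are called \emph{flat} maximal antichains. The set of their sizes is denoted by $S(n,l)$, so that $m(n,l,l+1)=\min S(n,l)$. In all asymptotic statements $l$ and $k$ are fixed and $n\to\infty$, unless we say otherwise.

Maximal $\{l,k\}$-antichains are the independent dominating sets in the inclusion graph between the two levels. Hence $m(n,l,k)$ is at least the domination number $\gamma(n,l,k)$ of this graph. Let $t_{l,k}$ be the Tur\'an density of the complete $l$-uniform hypergraph on $k$ vertices, and put $t_l=t_{l,l+1}$. The following bound was found by Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os for flat antichains, and by Balogh, Katona, Linz and Tuza in general.
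\begin{theorem}[\cite{BKLT,Gerbner}]\label{thm:known}
  For all $k>l\geq 2$,
  \[m(n,l,k)\geq\gamma(n,l,k)\geq\left(1-t_{l,k}+\frac{t_{l,k}}{\binom kl-1}-o(1)\right)\binom nl.\]
  In particular, $\min S(n,l)\geq\left(1-\frac{l-1}{l}t_l-o(1)\right)\binom nl$.
\end{theorem}
Griggs, Kalinowski, Leck, Roberts and Schmitz~\cite[Problems 4 and 5]{GKLRS} ask for the asymptotics of $\min S(n,l)$ for $l\geq 3$, for better constructions, and for lower bounds which avoid Tur\'an densities. They view the last question as a step towards separating $m$ from $\gamma$. The published bounds are far apart. The construction of Kalinowski and Leck~\cite{KL} has a coefficient which tends to $1-1/e$ as $l$ grows, while the coefficient in Theorem~\ref{thm:known} tends to $0$. Our first main result closes this gap up to a factor $l/(l-1)$, although $t_l$ is not known for any $l\geq 3$.
\begin{theorem}\label{thm:flat}
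  \leavevmode
  \begin{enumerate}[(i)]
  \item For every $l\geq 3$,
    \[\min S(n,l)\leq\frac{l}{l-1}\left(1-\frac{l-1}{l}t_l+o(1)\right)\binom nl.\]
  \item For $l=3$ we have the stronger bound $\min S(n,3)\leq\frac{17}{27}\binom n3+O(n^2)$.
  \end{enumerate}
\end{theorem}
Since $1-t_l$ has order $1/l$ \cite{deCaen,Pikhurko}, both the lower and the upper coefficient are $1-t_l+1/l+O(l^{-2})$ for $l\to\infty$. So the Tur\'an density is inherent in the problem: a lower bound $(c-o(1))\binom nl$ for $\min S(n,l)$, however it is proved, implies $t_l\leq\frac{l}{l-1}-c$. The constant $\frac{17}{27}$ is the value of the lower bound under Tur\'an's conjecture $t_3=\frac59$.

For $l=2$ the Tur\'an densities are known, and our second main result gives the asymptotic value of the minimum in all cases that were open.
\begin{theorem}\label{thm:pairs}
  For every $k\geq 4$,
  \[m(n,2,k)=\left(\frac{k+1}{(k-1)^2}+o(1)\right)\binom n2.\]
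\end{theorem}
Kalinowski, Leck and Roberts~\cite{KLR} conjectured that the coefficient is $\frac12+\frac{1}{2\lfloor k^2/4\rfloor}$, and Theorem~\ref{thm:pairs} shows that this fails for every $k\geq 4$. For $k=4$ their conjecture says that if every edge of an $n$-vertex graph lies in a $K_4$, then the number of edges exceeds the number of copies of $K_4$ by at most $(\frac3{16}+o(1))n^2$. They proved this with $0.2325$ in place of $\frac{3}{16}$, and the correct constant turns out to be $\frac29$.

The construction behind Theorem~\ref{thm:pairs} works for every $l$. It shows that the Tur\'an density also governs the problem for levels which are far apart.
\begin{theorem}\label{thm:far}
  For every $l\geq 2$ and $\varepsilon>0$ there is a $k_0$ such that, for every $k\geq k_0$ and all sufficiently large $n$,
  \[(1-t_{l,k})\binom nl\leq m(n,l,k)\leq(1+\varepsilon)(1-t_{l,k})\binom nl.\]
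\end{theorem}
It is known that $t_3\leq 0.5617$~\cite{BaberTalbot,Razborov} and that $\gamma(n,2,k)=\left(\frac{k+3}{(k-1)(k+1)}+o(1)\right)\binom n2$~\cite{BKLT}. With these two facts, Theorems~\ref{thm:known}--\ref{thm:pairs} give the following comparison of domination and independent domination.
\begin{corollary}\label{cor:domination}
  \leavevmode
  \begin{enumerate}[(i)]
  \item For $l\geq 3$, $m(n,l,l+1)\leq\left(\frac{l}{l-1}+o(1)\right)\gamma(n,l,l+1)$.
  \item For large $n$, $0.6255\binom n3\leq\gamma(n,3,4)\leq m(n,3,4)\leq0.6297\binom n3$. If $t_3=\frac59$, then both numbers are $\left(\frac{17}{27}+o(1)\right)\binom n3$.
  \item For $k\geq 4$, the ratio $m(n,2,k)/\gamma(n,2,k)$ tends to $1+\frac{4}{(k-1)(k+3)}$.
  \end{enumerate}
\end{corollary}
Thus an asymptotic separation on the levels $3$ and $4$ would refute Tur\'an's conjecture, whereas the separation on the levels $2$ and $k\geq 4$, suggested in~\cite{KL}, does occur. We do not determine the exact coefficient of $\min S(n,l)$ for any fixed $l\geq 4$, and for $l=3$ we determine it only under Tur\'an's conjecture.

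\subsection*{Related work}
The value of $\min S(n,2)$ was found in~\cite{GHKLR}, and it equals $\gamma(n,2,3)$~\cite{KL}. For $l=3$ the upper bounds in~\cite{Gerbner} and~\cite{KL} have the coefficients $0.778$ and $0.691$. A dominating set with coefficient $\frac{17}{27}$, based on Tur\'an's construction and not required to be independent, is given in~\cite{BKLT}. It is conjectured there that Theorem~\ref{thm:known} is always tight for $\gamma$. Theorems~\ref{thm:flat} and~\ref{thm:far} are approximate versions of this conjecture.

Several ingredients of our proofs come from earlier work. Families defined by a prescribed sum go back to Graham and Sloane~\cite{GrahamSloane}, and they are used to build flat antichains in~\cite{GKLRS,KL}. Fox and Loh~\cite{FoxLoh} constructed dense graphs in which every edge lies in at least one and at most $n^{o(1)}$ triangles, by attaching a small set of vertices to a nearly complete bipartite graph. Their construction, and the related one of Alon, Moitra and Sudakov~\cite{AMS}, combine the geometric idea of Behrend~\cite{Behrend} with the concentration of distances in a high-dimensional grid. Lemma~\ref{lem:words} adapts this method to systems of linear equations. The double counting in Section~\ref{subsec:pairs} is a weighted version of an argument in~\cite{KLR}.

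\section{High level overview}\label{sec:overview}
We first describe the two constructions informally, and then state them as propositions.

For a family $\mathcal F$, let $\Delta\mathcal F$ be its \emph{shadow} on level $l$, that is, the family of $l$-sets which are contained in a member of $\mathcal F$. The \emph{closure} $\cl\mathcal F$ of $\mathcal F\subseteq\binom{[n]}{k}$ consists of the $k$-sets all of whose $l$-subsets belong to $\Delta\mathcal F$. It contains $\mathcal F$ and has the same shadow. Therefore $\cl\mathcal F\cup\left(\binom{[n]}{l}\setminus\Delta\mathcal F\right)$ is a maximal $\{l,k\}$-antichain, and
\begin{equation}\label{eq:closure}
  m(n,l,k)\leq\binom nl-\abs{\Delta\mathcal F}+\abs{\cl\mathcal F}.
\end{equation}
Small families with a large shadow are easy to find. The difficulty is that their closure typically has order $n^k$, while we can only afford order $n^l$.

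Both constructions start from a structure on a set $[h]$ of constant size, and replace its elements by disjoint \emph{parts} $V_1,\dots,V_h\subseteq[n]$ of size about $n/h$. A \emph{transversal} of $S\subseteq[h]$ is a set which consists of one element of $V_i$ for each $i\in S$. We fix a family $\mathcal T\subseteq\binom{[h]}{l}$ such that every $k$-subset of $[h]$ contains a member of $\mathcal T$. Such a family is called a \emph{Tur\'an $(h,k,l)$-system}, and its minimum size is $(1-t_{l,k}+o(1))\binom hl$ for $h\to\infty$. We would like $\Delta\mathcal F$ to consist of the transversals of the $l$-sets outside $\mathcal T$. This cannot hold exactly, because then the closure would be empty. So we admit $o(n^l)$ further $l$-sets. Every set in the closure contains one of them, and it remains to control how they can be extended.

\subsection*{Consecutive levels}
For $k=l+1$, every member of $\mathcal F$ gets a \emph{core}, a subset with at most $l-1$ elements and a prescribed sum. Each of the additional $l$-sets contains a core. Only $O(n^{l-1})$ of all $l$-sets contain a core, so we can decide at negligible cost which of these belong to the shadow. In this way a core dictates the parts in which it can be extended. The restriction on the size of the core means that a member of $\mathcal F$ accounts for at most $l-1$ sets of the shadow instead of $l$, and this is the source of the factor $l/(l-1)$.

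\subsection*{Non-consecutive levels}
Consider the case $(l,k)=(2,4)$. Let $V_1,V_2,V_3$ be copies of an abelian group of odd order. The solutions of $x_1-2x_2+x_3=0$ decompose the complete tripartite graph into about $n^2/9$ triangles. After deleting $o(n^2)$ suitable edges, the surviving solutions can be divided into $o(n)$ classes such that the vertices used by a class span no triangles other than those in the class. We introduce one new vertex for each class and add it to all triangles of this class. This gives about $n^2/9$ sets of size $4$ which cover about $n^2/3$ pairs and create no further $K_4$. The difference of these two numbers is $2n^2/9$.

\subsection*{Outline of the proof}
The input for the first construction is the following.
\begin{definition}
  Let $\mathcal T$ be a Tur\'an $(h,l+1,l)$-system. A \emph{pattern} is a pair $(S,B)$ with $B\subseteq S\in\binom{[h]}{l+1}$ and $1\leq\abs B\leq l-1$, such that $S\setminus\{i\}\notin\mathcal T$ for every $i\in B$. The pattern \emph{covers} the sets $S\setminus\{i\}$ with $i\in B$.
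\end{definition}
In the next two propositions the structure on $[h]$ is fixed and $n\to\infty$.
\begin{proposition}\label{prop:cores}
  Let $l\geq 3$, and let $\mathcal T$ be a Tur\'an $(h,l+1,l)$-system. If there are $g$ patterns which together cover $c$ distinct sets, then
  \[\min S(n,l)\leq\binom nl-(c-g)\left(\frac nh\right)^l+O(n^{l-1}).\]
\end{proposition}
\begin{proposition}\label{prop:apex}
  Let $2\leq l<k$, and let $\mathcal C$ be a family of subsets of $[h]$, each of size at least $l$, such that no $k$-subset of $[h]$ has all its $l$-subsets in $\Delta\mathcal C$. Then
  \[m(n,l,k)\leq\binom nl-\left(\abs{\Delta\mathcal C}-\abs{\mathcal C}\right)\left(\frac nh\right)^l+o(n^l).\]
\end{proposition}
Section~\ref{sec:flat} contains the proofs of Proposition~\ref{prop:cores} and Theorem~\ref{thm:flat}. Proposition~\ref{prop:apex} is proved in Section~\ref{sec:apex}. In Section~\ref{sec:proofs} we apply it to two families $\mathcal C$ and prove a matching lower bound for $l=2$, which gives Theorems~\ref{thm:pairs} and~\ref{thm:far}.

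\section{Small flat maximal antichains}\label{sec:flat}
Throughout this section $k=l+1$.

\subsection{Proof of Proposition~\ref{prop:cores}}
Let the patterns be $(S_j,B_j)$ for $j\in[g]$. Put $\nu=\lfloor n/h\rfloor$, assume $\nu>g$, and let the parts $V_1,\dots,V_h$ be copies of $\ints_\nu$. A \emph{$j$-core} is a transversal of $B_j$ whose elements have sum $j$ in $\ints_\nu$. Let $\mathcal F_j$ be the family of transversals of $S_j$ which contain a $j$-core. Then $\abs{\mathcal F_j}=\nu^l$, and for $i\in B_j$ every transversal of $S_j\setminus\{i\}$ lies in $\Delta\mathcal F_j$. We call a member of $\mathcal F_j$ \emph{clean} if it contains no $j'$-core with $j'\neq j$, and we let $\mathcal F$ be the family of all clean members of $\mathcal F_1,\dots,\mathcal F_g$. We first check that little is lost by keeping only the clean sets.
\begin{lemma}\label{lem:shadow}
  $\abs{\Delta\mathcal F}\geq c\nu^l-O(\nu^{l-1})$.
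\end{lemma}
\begin{proof}
  The shadow of $\mathcal F_1\cup\dots\cup\mathcal F_g$ has at least $c\nu^l$ members. So it is enough to show that, for $j\neq j'$, at most $\nu^{l-1}$ members of $\mathcal F_j$ contain a $j'$-core. There are none if $B_{j'}\not\subseteq S_j$. There are also none if $B_{j'}=B_j$, because $j\neq j'$ in $\ints_\nu$. Otherwise, some $i\in S_j$ lies in exactly one of $B_j$ and $B_{j'}$. There are $\nu^{l-1}$ transversals of $S_j\setminus\{i\}$ which satisfy the sum condition not involving $V_i$, and the other sum condition then determines the element of $V_i$.
\end{proof}
The next lemma is the place where the condition $\abs{B_j}\leq l-1$ is needed.
\begin{lemma}\label{lem:closure}
  $\cl\mathcal F\subseteq\mathcal F_1\cup\dots\cup\mathcal F_g$.
\end{lemma}
\begin{proof}
  Let $X\in\cl\mathcal F$. Any two elements of $X$ lie in a common member of $\mathcal F$, so $X$ is a transversal of an $(l+1)$-subset of $[h]$. Hence $X$ contains a transversal $Y$ of some $T\in\mathcal T$. Choose $F\in\mathcal F$ with $Y\subseteq F$, say $F\in\mathcal F_j$. Then $T=S_j\setminus\{i\}$ for some $i$, and $i\notin B_j$ by the definition of a pattern. Thus $Y$ contains the $j$-core $C$ of $F$.

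  As $\abs C\leq l-1$, there is an element $y\in Y\setminus C$. The $l$-set $X\setminus\{y\}$ is contained in some $F'\in\mathcal F$. Since $F'$ is clean and contains the $j$-core $C$, it belongs to $\mathcal F_j$. Now $X\subseteq F\cup F'$, and both $F$ and $F'$ are transversals of $S_j$. So $X$ is a transversal of $S_j$ which contains $C$, that is, $X\in\mathcal F_j$.
\end{proof}
By Lemma~\ref{lem:closure} we have $\abs{\cl\mathcal F}\leq g\nu^l$, and Proposition~\ref{prop:cores} follows from Lemma~\ref{lem:shadow} and~\eqref{eq:closure}.

\subsection{Proof of Theorem~\ref{thm:flat}(i)}
The patterns will be obtained from a covering which does not depend on $\mathcal T$. We use the covering theorem of Frankl and R\"odl in the form due to Pippenger.
\begin{lemma}[\cite{FranklRodl,PippengerSpencer}]\label{lem:nibble}
  For every $r\geq 2$ and $\varepsilon>0$ there is a $\delta>0$ with the following property. If an $r$-uniform hypergraph on $N$ vertices is regular of degree $D>0$, and any two vertices lie in at most $\delta D$ common edges, then its vertices can be covered by at most $(1+\varepsilon)N/r$ edges.
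\end{lemma}
Consider the $(l-1)$-uniform hypergraph on the vertex set $\binom{[h]}{l}$ with the edges
\[\left\{S\setminus\{i\}\,:\,i\in B'\right\},\qquad\text{where }S\in\binom{[h]}{l+1}\text{ and }B'\in\binom{S}{l-1}.\]
It is regular of degree $(h-l)\binom l2$, and two vertices lie in at most $\binom{l-1}{2}$ common edges. By Lemma~\ref{lem:nibble} it has a cover with $\left(\frac1{l-1}+o(1)\right)\binom hl$ edges, where $o(1)$ refers to $h\to\infty$.

Let $\mathcal T$ be a Tur\'an $(h,l+1,l)$-system of minimum size. For each pair $(S,B')$ in the cover put $B=\{i\in B'\,:\,S\setminus\{i\}\notin\mathcal T\}$, and discard the pair if $B$ is empty. The remaining pairs $(S,B)$ are patterns, and they cover all $(t_l+o(1))\binom hl$ sets in $\binom{[h]}{l}\setminus\mathcal T$. We apply Proposition~\ref{prop:cores} and then let $h\to\infty$. This yields
\[\limsup_{n\to\infty}\frac{\min S(n,l)}{\binom nl}\leq 1-t_l+\frac1{l-1}=\frac{l}{l-1}\left(1-\frac{l-1}{l}t_l\right).\]

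\subsection{Proof of Theorem~\ref{thm:flat}(ii)}
For Tur\'an's construction we can use cores of size $l=3$. Let $\nu=\lfloor n/3\rfloor$, and let $A,B,C\subseteq[n]$ be disjoint copies of $\ints_\nu$. The \emph{type} of a triple lists the parts of its elements, and a \emph{Tur\'an triple} is a triple of type $ABC$, $AAB$, $BBC$ or $CCA$. Every $4$-subset of $A\cup B\cup C$ contains a triple which is not a Tur\'an triple. Indeed, either it has three elements in one part, or it has two elements in one part and at least one in the cyclically preceding part.

A \emph{core} is now a triple of type $AAA$, $ABB$ or $CCC$ with sum $0$. Two elements of a core determine its type and hence its third element, so distinct cores share at most one element. Let $\mathcal F$ consist of the sets $Y\cup\{z\}$, where
\begin{itemize}
\item $Y$ is a core of type $AAA$ and $z\in B$, or
\item $Y$ is a core of type $ABB$ and $z\in C$, or
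\item $Y$ is a core of type $CCC$ and $z\in A$.
\end{itemize}
Up to $O(\nu)$, the numbers of cores of the three types are $\nu^2/6$, $\nu^2/2$ and $\nu^2/6$, so $\abs{\mathcal F}=\frac56\nu^3+O(\nu^2)$. The three triples in $Y\cup\{z\}$ which contain $z$ are Tur\'an triples. Their type is $AAB$ in the first case, $ABC$ or $BBC$ in the second, and $CCA$ in the third. The type of such a triple identifies $z$, and its other two elements identify $Y$. Consequently $\abs{\Delta\mathcal F}\geq3\abs{\mathcal F}$.

Let $X\in\cl\mathcal F$. Each triple in $X$ is a core or a Tur\'an triple. At least one of them is a core $Y$, and the other three are Tur\'an triples because they share two elements with $Y$. Write $X=Y\cup\{z\}$. The core $Y$ has two elements in the same part, and these form a Tur\'an triple with $z$. This forces $z\in B$, $z\in C$ or $z\in A$ if $Y$ has type $AAA$, $ABB$ or $CCC$, respectively. Hence $\cl\mathcal F=\mathcal F$, and~\eqref{eq:closure} gives
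\[\min S(n,3)\leq\binom n3-2\abs{\mathcal F}=\binom n3-\frac{5}{81}n^3+O(n^2)=\frac{17}{27}\binom n3+O(n^2).\]

\section{Small maximal antichains on two arbitrary levels}\label{sec:apex}
In this section we prove Proposition~\ref{prop:apex}. The division into classes described in Section~\ref{sec:overview} is established in Section~\ref{subsec:words}, and it is turned into an antichain in Section~\ref{subsec:apex}.

\subsection{Dividing a code into few classes}\label{subsec:words}
The compatibility relation in the following lemma specifies the pairs which are not deleted.
\begin{lemma}\label{lem:words}
  Fix $2\leq l<k$, and let $\nu\to\infty$. There are an abelian group $\Gamma$ of order $N$ with $(1-o(1))\nu\leq N\leq\nu$, and a symmetric relation on $\Gamma$ called \emph{compatibility}, such that for every $r\in\{l,\dots,k-1\}$ there is a set of words $W_r\subseteq\Gamma^r$ with the following properties.
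  \begin{enumerate}[(i)]
  \item The entries of each word in $W_r$ are pairwise compatible.
  \item $\abs{W_r}=(1-o(1))N^l$, and distinct words in $W_r$ agree in fewer than $l$ positions.
  \item $W_r$ can be partitioned into at most $\sqrt N$ classes such that the following holds for every class $\Lambda$. If $x\in\Gamma^r$ has pairwise compatible entries, and for each $i\in[r]$ some word in $\Lambda$ has $i$-th entry $x_i$, then $x\in\Lambda$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Fix a prime $q>(6\cdot2^l)^{2k}$. Let $D$ be the largest integer with $Dq^D\leq\nu$, and let $a$ be the largest integer with $a\leq\nu/q^D$ and $a\equiv1\pmod{k!}$. Then $D-k!\leq a<(D+1)q$. The group $\Gamma=\ints_a\times\ints_q^D$ has order $N=(1-o(1))\nu$, and $N$ is coprime to $k!$. We write $u\in\Gamma$ as $(u^0,\hat u)$, where $u^0\in\ints_a$ and $\hat u\in\{0,\dots,q-1\}^D$ is regarded as a vector in $\ints^D$. We call $u$ and $v$ compatible if
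  \[\abs{\langle\hat u,\hat v\rangle-\tfrac14(q-1)^2D}\leq D^{2/3}.\]
  For independent and uniformly random $u$ and $v$, the inner product has mean $\frac14(q-1)^2D$ and variance $O(D)$. By Chebyshev's inequality, all but $o(N^2)$ pairs are compatible.

  For $j=1,\dots,r-l$ consider the linear form
  \[L_j(x)=\sum_{i=0}^l(-1)^i\binom li x_{j+i}.\]
  The system $L_1(x)=\dots=L_{r-l}(x)=0$ has $N^l$ solutions in $\Gamma^r$, since the first $l$ entries can be chosen freely and determine the others. For every polynomial $f$ of degree less than $l$ with coefficients in $\Gamma$, the word $(f(1),\dots,f(r))$ is a solution. The Vandermonde determinant of any $l$ distinct points of $[r]$ is coprime to $N$, so there is exactly one such polynomial with prescribed values at these points. It follows that there is exactly one solution with prescribed entries in any $l$ given positions. In particular, any two entries of a uniformly random solution are independent and uniform. Let $W_r$ be the set of solutions with pairwise compatible entries. Then (i) and (ii) hold.

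  For (iii) we need a homomorphism which detects short vectors. The number of $z\in\ints^D$ with $\norm z^2\leq D/2$ is at most
  \[2^{D/2}\sum_{z\in\ints^D}2^{-\norm z^2}\leq2^{D/2}3^D<5^D.\]
  Let $p$ be a prime with $5^D<p\leq2\cdot5^D$. A uniformly random homomorphism $\ints^D\to\ints_p$ vanishes on a given nonzero vector of this kind with probability $1/p$. Hence there is a homomorphism $\phi:\ints^D\to\ints_p$ such that
  \begin{equation}\label{eq:short}
    \phi(z)=0\ \text{ and }\ \norm z^2\leq D/2\qquad\Longrightarrow\qquad z=0.
  \end{equation}
  The \emph{label} of a word $y\in W_r$ consists of the integer vectors $s_j=L_j(\hat y_1,\dots,\hat y_r)$ for $1\leq j\leq r-l$ and, for every $i\in[r]$, the data
  \begin{equation}\label{eq:data}
    y_i^0,\qquad\phi(\hat y_i),\qquad\norm{\hat y_i}^2,\qquad\langle\hat y_i,s_1\rangle,\dots,\langle\hat y_i,s_{r-l}\rangle.
  \end{equation}
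  The classes are formed by the words with the same label. Each coordinate of $s_j$ is a multiple of $q$ of absolute value less than $2^{l-1}q$, so there are at most $2^{klD}$ possibilities for the vectors $s_j$. There are at most $(2\cdot5^D)^k$ possibilities for the values of $\phi$, and the number of possibilities for the remaining data is polynomial in $D$. For large $D$, the number of classes is therefore at most $(6\cdot2^l)^{kD}\leq q^{D/2}\leq\sqrt N$.

  Now let $\Lambda$ and $x$ be as in (iii), and fix $y\in\Lambda$. With respect to the vectors $s_j$ in the label of $\Lambda$, the entries $x_i$ and $y_i$ have the same data~\eqref{eq:data} for every $i$. Fix $j$, write $L_j(x)=\sum_ic_ix_i$, and put $z=\sum_ic_i\hat x_i-s_j$. Since $\sum_ic_i\hat y_i-s_j=0$ and $\phi(\hat x_i)=\phi(\hat y_i)$, we have $\phi(z)=0$. Moreover,
  \[\norm z^2=\norm{s_j}^2+\sum_ic_i^2\norm{\hat x_i}^2-2\sum_ic_i\langle\hat x_i,s_j\rangle+\sum_{i\neq i'}c_ic_{i'}\langle\hat x_i,\hat x_{i'}\rangle.\]
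  If $x$ is replaced by $y$, then the right-hand side becomes $0$, and only the last sum changes. By compatibility, each inner product in this sum changes by at most $2D^{2/3}$. With $\sum_i\abs{c_i}=2^l$ we get $\norm z^2\leq2\cdot4^lD^{2/3}\leq D/2$ for large $D$, and so $z=0$ by~\eqref{eq:short}.

  Thus $L_j(\hat x_1,\dots,\hat x_r)=s_j$ for every $j$. Together with $x_i^0=y_i^0$ for all $i$, this shows that $x$ solves the system in $\Gamma^r$. Hence $x\in W_r$, and $x$ has the same label as $y$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:apex}}\label{subsec:apex}
We apply Lemma~\ref{lem:words} with $\nu=\lfloor n/h-n^{2/3}\rfloor$, and let the parts $V_1,\dots,V_h$ be copies of $\Gamma$. Let $C\in\mathcal C$ and $r=\abs C$. The assumption on $\mathcal C$ implies $l\leq r\leq k-1$. Listing the elements of $C$ in increasing order, we identify the words in $\Gamma^r$ with the transversals of $C$. For each class $\Lambda$ of $W_r$ we reserve a set $Z_{C,\Lambda}$ of $k-r$ elements outside the parts, in such a way that all these sets are pairwise disjoint. This is possible because only $O(\sqrt n)$ elements are needed. Put
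\[\mathcal F=\left\{x\cup Z_{C,\Lambda}\,:\,C\in\mathcal C,\ \Lambda\text{ is a class of }W_{\abs C},\ x\in\Lambda\right\}\subseteq\binom{[n]}{k}.\]
By Lemma~\ref{lem:words}(ii), $\abs{\mathcal F}\leq\abs{\mathcal C}N^l$, and $\Delta\mathcal F$ contains $(1-o(1))N^l$ transversals of each member of $\Delta\mathcal C$. In view of~\eqref{eq:closure}, it remains to prove that $\cl\mathcal F=\mathcal F$.

Let $X\in\cl\mathcal F$. Since $l\geq2$, any two elements of $X$ lie in a common member of $\mathcal F$. Hence the elements of $X\cap(V_1\cup\dots\cup V_h)$ lie in distinct parts and are pairwise compatible. If $X$ had no other elements, it would be a transversal of a $k$-set with all its $l$-subsets in $\Delta\mathcal C$, and there is no such $k$-set. So $X$ meets some $Z_{C,\Lambda}$. Then every element of $X$ lies in $Z_{C,\Lambda}$ or in a transversal of $C$ which belongs to $\Lambda$. From $\abs X=k=\abs C+\abs{Z_{C,\Lambda}}$ it follows that $X=x\cup Z_{C,\Lambda}$ for a transversal $x$ of $C$. By Lemma~\ref{lem:words}(iii) we have $x\in\Lambda$, and therefore $X\in\mathcal F$.

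\section{Proofs of Theorems~\ref{thm:pairs} and~\ref{thm:far}}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:pairs}}\label{subsec:pairs}
For the upper bound we use Proposition~\ref{prop:apex} with $l=2$, $h=k-1$ and $\mathcal C=\{[h]\}$. This gives
\[m(n,2,k)\leq\binom n2-\frac{k(k-3)}{2(k-1)^2}n^2+o(n^2)=\left(\frac{k+1}{(k-1)^2}+o(1)\right)\binom n2.\]

For the lower bound, let $\mathcal A$ be a maximal $\{2,k\}$-antichain. As in~\cite{GHKLR,KLR}, let $G$ be the graph on $[n]$ whose edges are the pairs not in $\mathcal A$. The $k$-sets in $\mathcal A$ are exactly the $k$-cliques of $G$, and every edge lies in one of them. If $e$ is the number of edges and $\mathcal Q$ is the set of $k$-cliques, then $\abs{\mathcal A}=\binom n2-e+\abs{\mathcal Q}$. So we have to prove
\begin{equation}\label{eq:target}
  e-\abs{\mathcal Q}\leq\frac{k(k-3)}{2(k-1)^2}n^2+o(n^2),
\end{equation}
and we may assume $\abs{\mathcal Q}\leq e\leq n^2/2$.

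We assign each edge to one $k$-clique containing it. For $Q\in\mathcal Q$, let $H_Q$ be the graph on $Q$ formed by the edges assigned to $Q$, let $e_Q$ be its number of edges, and let $d_Q(v)$ be the degree of $v$ in $H_Q$. Then $\sum_Qe_Q=e$, and $\sum_{Q\ni v}d_Q(v)$ is the degree $d(v)$ of $v$ in $G$. A set $U\subseteq Q$ is called \emph{admissible} if $\abs U\leq k-2$ or $U$ contains no edge of $H_Q$. An admissible set contains at most $\binom{k-2}{2}$ edges of $H_Q$, and hence it satisfies
\begin{equation}\label{eq:admissible}
  \sum_{v\in U}d_Q(v)\leq e_Q+\binom{k-2}{2}.
\end{equation}
The following lemma expresses that almost all neighborhoods meet $Q$ in an admissible set.
\begin{lemma}\label{lem:weights}
  For each $Q\in\mathcal Q$, let $w_Q$ be a non-negative weight function on $Q$, bounded by a constant depending only on $k$, and let $M_Q$ be the maximum weight of an admissible subset of $Q$. Then
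  \[\sum_{Q\in\mathcal Q}\sum_{v\in Q}w_Q(v)d(v)\leq n\sum_{Q\in\mathcal Q}M_Q+O(n^2).\]
\end{lemma}
\begin{proof}
  The left-hand side is the sum, over all pairs $(Q,u)\in\mathcal Q\times[n]$, of the weight of the set of neighbors of $u$ in $Q$. So it suffices to show that this set is admissible for all but $O(n^2)$ pairs. There are $k\abs{\mathcal Q}$ pairs with $u\in Q$. If $u\notin Q$ and the set is not admissible, then $u$ has $k-1$ neighbors in $Q$ which include both ends of an edge of $H_Q$. These neighbors and $u$ form a clique $Q'\in\mathcal Q$. The edge determines $Q$, so $(Q,u)$ is determined by $Q'$ together with an edge and a vertex of $Q'$. This leaves at most $k\binom k2\abs{\mathcal Q}=O(n^2)$ possibilities.
\end{proof}
For $k\geq5$ we can take the degrees in $H_Q$ as weights.
\begin{lemma}\label{lem:large_k}
  Inequality~\eqref{eq:target} holds for $k\geq5$.
\end{lemma}
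\begin{proof}
  Put $\mu=\binom{k-2}{2}\geq3$. The Cauchy--Schwarz inequality, Lemma~\ref{lem:weights} with $w_Q=d_Q$, and~\eqref{eq:admissible} give
  \[\frac{4e^2}{n}\leq\sum_{v\in[n]}d(v)^2\leq n\left(e+\mu\abs{\mathcal Q}\right)+O(n^2).\]
  With $\rho=e/n^2$ this implies
  \[e-\abs{\mathcal Q}\leq\rho\left(1-\frac{4\rho-1}{\mu}\right)n^2+O(n).\]
  The coefficient of $n^2$ is increasing for $\rho\leq(\mu+1)/8$, and in particular for $\rho\leq1/2$. By the supersaturation theorem~\cite{ErdosSimonovits}, an $n$-vertex graph with $o(n^k)$ copies of $K_k$ has at most $\left(\frac{k-2}{2(k-1)}+o(1)\right)n^2$ edges. For $\rho=\frac{k-2}{2(k-1)}$ the coefficient is
  \[\frac{k-2}{2(k-1)}\left(1-\frac{2}{(k-1)(k-2)}\right)=\frac{k(k-3)}{2(k-1)^2}.\qedhere\]
\end{proof}
For $k=4$ this monotonicity fails, and we choose the weights according to $H_Q$.
\begin{lemma}\label{lem:k4}
  For $k=4$ we have $e-\abs{\mathcal Q}\leq\frac29n^2+O(n)$.
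\end{lemma}
\begin{proof}
  Put $R_Q=\sum_{v\in Q}\sqrt{d_Q(v)w_Q(v)}$. We claim that the weights can be chosen such that
  \begin{equation}\label{eq:normalized}
    R_Q=M_Q\geq\tfrac92(e_Q-1).
  \end{equation}
  For $e_Q=0$ take $w_Q=0$. For $e_Q\geq1$ it is enough to find weights with $R_Q^2/M_Q\geq\frac92(e_Q-1)$, because multiplying them by $(R_Q/M_Q)^2$ turns both $R_Q$ and $M_Q$ into $R_Q^2/M_Q$.
  \begin{description}
  \item[Case 1] $1\leq e_Q\leq3$. Take $w_Q=d_Q$. Then $R_Q=2e_Q$, and $M_Q\leq e_Q+1$ by~\eqref{eq:admissible}. The required inequality follows from $8e_Q^2\geq9(e_Q^2-1)$.
  \item[Case 2] $e_Q\geq4$. Take $w_Q=1$. Any three vertices of $Q$ span an edge of $H_Q$, so $M_Q=2$, and we need $R_Q^2\geq9(e_Q-1)$. The degree sequence of $H_Q$ is $(2,2,2,2)$, $(3,2,2,1)$, $(3,3,2,2)$ or $(3,3,3,3)$. In these four cases $R_Q^2$ is at least $32$, $30$, $39$ and $48$, while $9(e_Q-1)$ is $27$, $27$, $36$ and $45$.
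  \end{description}
  This proves the claim, and the weights are bounded because they depend only on $H_Q$. For $v\in Q$, the inequality between the arithmetic and the geometric mean gives
  \[\frac{n\,d_Q(v)}{d(v)}+\frac{w_Q(v)d(v)}{n}\geq2\sqrt{d_Q(v)w_Q(v)}.\]
  We sum this over all $Q\in\mathcal Q$ and $v\in Q$. The first terms add up to at most $n^2$, and the second terms are bounded by Lemma~\ref{lem:weights}. Hence
  \[n^2+\sum_{Q\in\mathcal Q}M_Q+O(n)\geq2\sum_{Q\in\mathcal Q}R_Q,\]
  and with~\eqref{eq:normalized} we arrive at $n^2+O(n)\geq\frac92\left(e-\abs{\mathcal Q}\right)$.
\end{proof}
Lemmas~\ref{lem:large_k} and~\ref{lem:k4} establish~\eqref{eq:target} for all $k\geq4$, and Theorem~\ref{thm:pairs} is proved.

\subsection{Proof of Theorem~\ref{thm:far}}\label{subsec:far}
The lower bound follows from Theorem~\ref{thm:known}. For the upper bound we take a disjoint union of Tur\'an systems and choose $\mathcal C$ at random.
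\begin{lemma}\label{lem:blocks}
  Let $a\geq l\geq2$, $s\geq2$ and $k>as$ be integers. Then
  \[\limsup_{n\to\infty}\frac{m(n,l,k)}{\binom nl}\leq\frac{1-t_{l,a+1}}{s^{l-1}}+\frac{1+4^l\,l\cdot l!\,\ln s}{s^l}.\]
\end{lemma}
\begin{proof}
  Let $b$ be large, put $h=sb$, and divide $[h]$ into $s$ blocks of size $b$. Place a minimum Tur\'an $(b,a+1,l)$-system on each block, and let $\mathcal T$ be the union of these systems. Every $k$-subset of $[h]$ has at least $a+1$ elements in some block, so it contains a member of $\mathcal T$.

  We generate a random subset of $[h]$ in two steps. First we select each element independently with probability $1/b$. Then we empty each block in which the selected elements contain a member of $\mathcal T$. The resulting set contains no member of $\mathcal T$. It contains a given $l$-set $E\notin\mathcal T$ whenever the selection coincides with $E$ on all blocks meeting $E$, and this has probability at least $b^{-l}(1-1/b)^{lb}\geq(4b)^{-l}$.

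  Take $g=\lceil l(4b)^l\ln s\rceil$ independent sets of this kind. The probability that $E$ lies in none of them is at most $s^{-l}$. Choosing a suitable outcome and discarding the sets with fewer than $l$ elements, we obtain a family $\mathcal C$ with
  \[\abs{\mathcal C}\leq g,\qquad\Delta\mathcal C\cap\mathcal T=\emptyset,\qquad\abs{\Delta\mathcal C}\geq\left(1-s^{-l}\right)\binom hl-\abs{\mathcal T}.\]
  By Proposition~\ref{prop:apex}, the upper limit in the lemma is at most $1-l!\left(\abs{\Delta\mathcal C}-g\right)/h^l$. For $b\to\infty$ we have $l!\abs{\mathcal T}/h^l\to(1-t_{l,a+1})s^{1-l}$ and $g/h^l\to4^l\,l\,s^{-l}\ln s$, and the lemma follows.
\end{proof}
Put $c=\inf_{a\geq l}a^{l-1}(1-t_{l,a+1})$. De Caen's bound $1-t_{l,a+1}\geq\binom{a}{l-1}^{-1}$~\cite{deCaen} shows that $c>0$. Fix $a$ with $a^{l-1}(1-t_{l,a+1})\leq(1+\varepsilon/2)c$, and apply Lemma~\ref{lem:blocks} with $s=\lfloor(k-1)/a\rfloor$. For $k\to\infty$, the bound in the lemma is at most
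\[\frac{(1+\varepsilon/2)c}{(as)^{l-1}}+O\left(\frac{\ln k}{k^l}\right)=\left(1+\frac\varepsilon2+o(1)\right)\frac{c}{(k-1)^{l-1}}.\]
By the definition of $c$ we have $c/(k-1)^{l-1}\leq1-t_{l,k}$, and Theorem~\ref{thm:far} follows.

\section{Open problems}\label{sec:open}
For flat antichains, a factor $l/(l-1)$ remains between the two bounds. For $l=3$ we could use cores of size $l$, but this relied on special features of Tur\'an's construction, and we do not know whether other extremal hypergraphs allow it.
\begin{problem}
  Is $\min S(n,l)=\left(1-\frac{l-1}{l}t_l+o(1)\right)\binom nl$ for every $l\geq3$?
\end{problem}
For non-consecutive levels, Theorem~\ref{thm:pairs} shows that the bound in Theorem~\ref{thm:known} need not be tight for $m(n,l,k)$. On the other hand, the relative error tends to $0$ as $k\to\infty$ both for $l=k-1$ and for fixed $l$. Our two constructions leave the range in between open.
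\begin{problem}
  Does $\limsup_{n\to\infty}m(n,l,k)/\gamma(n,l,k)$ tend to $1$ as $k\to\infty$, uniformly in $l\in\{2,\dots,k-1\}$?
\end{problem}
Finally, the error term in Lemma~\ref{lem:k4} is linear in $n$, while the construction loses far more than this through the incompatible pairs.
\begin{problem}
  Find the order of magnitude of $m(n,2,4)-\frac59\binom n2$.
\end{problem}

\end{document}
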